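\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Implications between $G$-equivalences of topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a topological group $G$, spaces $X$ and $Y$ are called {\em $G$-equivalent\/} if the groups $C_p(X,G)$ and $C_p(Y,G)$ of continuous $G$-valued functions, with the topology of pointwise convergence, are topologically isomorphic. Shakhmatov and Sp\v{e}v\'ak asked when $G$-equivalence implies $H$-equivalence.

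We solve this problem for an arbitrary topological group $H$ when $G$ is the real line $\R$, the circle $\T$, a finite cyclic group or the dual of a subring of $\Q$. The implication holds if and only if $H$ embeds into a power of $G$ as a module over the endomorphism ring of $G$. Thus $l$-equivalence implies $H$-equivalence precisely when $H$ is a locally convex space with its weak topology, and $\T$-equivalence implies $H$-equivalence precisely when $H$ is precompact and Abelian. In particular, $\T$-equivalence does not imply $l$-equivalence. The proof rests on a necessary condition that is valid for every Abelian group $G$.

We also solve the problem, up to finite powers of $H$, for all connected Lie groups $G$ and all locally compact groups $H$. Up to finite powers, connected Lie groups define exactly five equivalences. Within the class of $k$-spaces, $\T$-equivalence coincides with $A$-equivalence, and it implies $H$-equivalence if and only if $H$ is Abelian.
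\end{abstract}

\maketitle

{\em Spaces are non-empty and Tychonoff, topological groups are Hausdorff, and Abelian groups are written additively.} Unexplained terminology is that of \cite{AT} and \cite{SS}. Statements from \cite{SS} are quoted by their numbers in the arXiv version.

We write $\T=\R/\Z$, $\Z(n)=\Z/n\Z$, and $\Z_p$ for the $p$-adic integers. The Pontryagin dual of a discrete Abelian group $A$ is $A^*$. The ring of continuous endomorphisms of an Abelian topological group $G$ is $\End(G)$, and subrings are assumed to contain $1$. The discrete space of size $\tau$ is $D_\tau$, and $\oplus$ is the topological sum when applied to spaces. For a cardinal $\lambda$, put $\beth_0(\lambda)=\lambda$ and $\beth_{n+1}(\lambda)=2^{\beth_n(\lambda)}$.

An Abelian topological group $K$ is a {\em direct factor\/} of an Abelian topological group $L$ if there are continuous homomorphisms $\iota:K\to L$ and $\pi:L\to K$ with $\pi\iota=\id$. In this case $L\cong K\times\ker\pi$, where $\cong$ denotes topological isomorphism.

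\section{Introduction}

\begin{definition}[\cite{SS}]
Let $G$ and $H$ be topological groups.
\begin{itemize}
\item[(i)] For a space $X$, the subgroup of $G^X$ formed by the continuous functions is denoted by $C_p(X,G)$.
\item[(ii)] Spaces $X$ and $Y$ are {\em $G$-equivalent\/} if $C_p(X,G)\cong C_p(Y,G)$.
\item[(iii)] {\em $G$-equivalence implies $H$-equivalence\/} if any two $G$-equivalent spaces are $H$-equivalent. When only spaces from a given class are considered, we say that the implication holds {\em within\/} that class.
\end{itemize}
\end{definition}

For $G=\R$ one obtains $l$-equivalence, the linear equivalence of classical $C_p$-theory \cite{Tk}. Spaces $X$ and $Y$ are {\em $A$-equivalent\/} if their free Abelian topological groups $A(X)$ and $A(Y)$ are topologically isomorphic. Such spaces are $G$-equivalent for every Abelian group $G$; see \cite{Tk} and \cite[Corollary 9.11]{SS}.

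Shakhmatov and Sp\v{e}v\'ak \cite{SS} began the systematic study of $G$-equivalence. They proved that $\T$-equivalence shares many invariants with $l$-equivalence, that it implies $H$-equivalence for each precompact Abelian group $H$, and that it does not follow from $l$-equivalence. They posed the following general problem and three test cases for it.

\begin{problem}[{\cite[Problem 1.7]{SS}}]\label{problem}
Determine the pairs of topological groups $G$, $H$ for which $G$-equivalence implies $H$-equivalence, within a given class of spaces.
\end{problem}

\begin{question}[{\cite[Questions 11.4 and 11.6]{SS}}]\label{questions}
\begin{itemize}
\item[(i)] Are $\T$-equivalent spaces $l$-equivalent?
\item[(ii)] Are $\Q^*$-equivalent spaces $\T$-equivalent?
\item[(iii)] Are $\Z_p$-equivalent spaces with $\mathrm{ind}=0$ always $\T$-equivalent?
\end{itemize}
\end{question}

Later work has concentrated on the properties that these and related equivalences preserve; see, for example, \cite{Sp,MS,KK,Hu}. To our knowledge, Question \ref{questions} has remained open, and Problem \ref{problem} has not been solved for any non-trivial Abelian group $G$.

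The difficulty is that an implication only asserts that {\em some\/} isomorphism $C_p(X,H)\cong C_p(Y,H)$ exists. That isomorphism need not be related to the one given for $G$. We show that an implication nevertheless forces the endomorphisms of $G$ to act on $H$.

Section \ref{s:basic} contains the elementary part. It shows that $H$ must be Abelian if $G$ is (Proposition \ref{abelian}), and it establishes the natural sufficient condition (Proposition \ref{sufficient}).

In Section \ref{s:test} we attach to every Abelian group $G$ a family of pairs of $G$-equivalent spaces. In Section \ref{s:linear} we prove that $H$-equivalence of a sufficiently large such pair yields an additive map $\End(G)\to\End(H)$ that preserves $1$ and has a strong continuity property (Theorem \ref{necessary}). The isomorphism is first turned into an extension operator, and this operator is then shown to be linear on a large set.

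The main result is Theorem \ref{main} in Section \ref{s:main}. {\em Let $G$ be $\R$, a finite cyclic group or the dual of a subring of $\Q$. For an arbitrary topological group $H$, $G$-equivalence implies $H$-equivalence if and only if $H$ is topologically isomorphic to an $\End(G)$-submodule of a power of $G$.} All three parts of Question \ref{questions} have negative answers (Corollary \ref{answers}).

Section \ref{s:lie} deals with connected Lie groups $G$. If $G$ is not Abelian, then $G$-equivalence is homeomorphism up to finitely many copies (Theorem \ref{nonabelian}). This leads to a solution of Problem \ref{problem}, up to finite powers, for all such $G$ and all locally compact $H$ (Theorem \ref{lie}).

Section \ref{s:classes} gives the analogue of the main result for the equivalences defined by free objects. Section \ref{s:k} solves Problem \ref{problem} for $G=\T$ within the class of $k$-spaces, where the answer is different. Section \ref{s:open} records what is left open, including the exact finite powers in Theorem \ref{lie}.

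Two of our tools have precedents. Splitting a function space or a free group along a retraction is a classical source of equivalent spaces; see \cite{Tk,Ok}. Partition theorems were applied to continuous maps between Bohr topologies by Kunen \cite{Ku} and by Dikranjan and Watson \cite{DW}.

\section{Basic results}\label{s:basic}

We use two simple facts without further reference \cite[Propositions 2.4 and 2.7]{SS}. Spaces $X$ and $Y$ are $G^\tau$-equivalent exactly when $X\times D_\tau$ and $Y\times D_\tau$ are $G$-equivalent. Spaces that are $G_i$-equivalent for every $i$ are $\prod_iG_i$-equivalent.

\begin{proposition}\label{abelian}
For every non-Abelian topological group $H$ there are $A$-equivalent zero-dimensional compact spaces that are not $H$-equivalent.
\end{proposition}
\begin{proof}
Take an infinite cardinal $\tau>|H|$, and put $X=\{0,1\}^\tau$ and $Y=X\oplus D_1$. The space $X$ retracts onto a convergent sequence $C$, so $A(C)$ is a direct factor of $A(X)$. Since $C$ is homeomorphic to $C\oplus D_1$, we have $A(C)\cong A(C)\times\Z$. Hence $A(X)\cong A(X)\times\Z\cong A(Y)$.

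The group $C_p(Y,H)\cong C_p(X,H)\times H$ has a non-Abelian normal subgroup of size less than $\tau$. On the other hand, let $N$ be a normal subgroup of $C_p(X,H)$ containing non-commuting elements $f$ and $g$. The open set on which $[f,g]\ne e$ contains $\tau$ distinct clopen sets $U$. Let $g_U$ equal $g$ on $U$ and $e$ elsewhere. The commutator $[f,g_U]$ lies in $N$ and differs from $e$ exactly on $U$. Thus $|N|\ge\tau$.
\end{proof}

\begin{definition}
We call a topological group {\em basic\/} if it is $\R$ or $R^*$, where $R$ is a subring of $\Q$ or $R=\Z(n)$ with $n\ge2$.
\end{definition}

Thus $\T=\Z^*$, $\Q^*$ and $\Z(n)$ are basic. We have $\End(\R)=\R$ and $\End(R^*)=R$, where $(rg)(s)=g(rs)$.

\begin{proposition}\label{sufficient}
Let $G$ be a basic group and $H$ an $\End(G)$-submodule of $G^\tau$. Then $G$-equivalence implies $H$-equivalence.
\end{proposition}
\begin{proof}
We first check that every continuous homomorphism $\psi:C_p(X,G)\to G$ has the form
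\begin{equation}\label{finite}
\psi(f)=\sum_{i=1}^m r_if(x_i)\qquad\text{with }r_i\in\End(G),\ x_i\in X.
\end{equation}
For $G=\R$ this is the usual description of the dual of $C_p(X,\R)$. Let $G=R^*$. The character $f\mapsto\psi(f)(1)$ extends to the compact group $G^X$, so $\psi(f)(1)=\sum_if(x_i)(r_i)$ for suitable $x_i\in X$ and $r_i\in R$. For our rings, every additive map between $R$-modules is $R$-linear. Therefore $\psi(f)(s)=\psi(sf)(1)=\sum_if(x_i)(r_is)$ for all $s\in R$, which is \eqref{finite}.

A topological isomorphism $C_p(X,G)\to C_p(Y,G)$, applied coordinatewise, gives a topological isomorphism $C_p(X,G^\tau)\to C_p(Y,G^\tau)$. By \eqref{finite}, this map and its inverse send $H$-valued functions to $H$-valued functions.
\end{proof}

We shall need two standard combinatorial theorems; see \cite{EHMR}. Let $\mu$ be infinite and $\kappa=(2^\mu)^+$.
\begin{itemize}
\item {\em The Erd\H{o}s--Rado theorem.} Every colouring of the two-element subsets of $\kappa$ with $\mu$ colours has a homogeneous set of size $\mu^+$.
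\item {\em The $\Delta$-system lemma.} If $Z_\alpha$, $\alpha<\kappa$, are sets of size at most $\mu$, then there are a set $I\subseteq\kappa$ of size $\kappa$ and a set $A$ with $Z_\alpha\cap Z_\beta=A$ for all distinct $\alpha,\beta\in I$.
\end{itemize}

\section{Test spaces}\label{s:test}

In this section and the next one, $G$ is a non-trivial Abelian topological group and $R$ is a subring of $\End(G)$.

\begin{definition}
A {\em frame\/} is a non-empty set $S$ with a filter $\mathscr F$ on $S$ such that $\bigcap\mathscr F=\emptyset$. We allow $\emptyset\in\mathscr F$. The frame is {\em trivial\/} if $|S|=1$. Fix a frame and a set $I$.
\begin{itemize}
\item[(i)] For an Abelian topological group $K$, let $K[I]$ be the subgroup of $K^{I\times S}$ consisting of the functions $k$ such that, for each neighbourhood $V$ of $0$, there is $F\in\mathscr F$ with $k(I\times F)\subseteq V$. We write $\widetilde K\subseteq K^S$ for this group when $|I|=1$, and we regard $K[I]$ as a subgroup of $\widetilde K^I$.
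\item[(ii)] Let $M_I$ be the free left $R$-module with basis $\{\delta_{i,s}:i\in I,\ s\in S\}$. We give it the coarsest topology that makes the maps
$$
w\mapsto\langle w,g\rangle=\sum_{i,s}w_{i,s}\,g(i,s)\in G,\qquad g\in G[I],
$$
continuous.
\item[(iii)] For the trivial frame we write $W_I$ and $\delta_i$ instead of $M_I$ and $\delta_{i,s}$. For a map $p:I\to J$, let $p_*:W_I\to W_J$ be the linear map with $p_*\delta_i=\delta_{p(i)}$.
\end{itemize}
\end{definition}

Note that $K[I]$ contains every family in $\widetilde K^I$ with finite range. If $J\subseteq I$, we identify $K[J]$ with a subgroup of $K[I]$ by extending functions by zero. For the trivial frame, $\widetilde K=K$ and $K[I]=K^I$. Non-trivial frames will be needed only for $G=\R$, to prove joint continuity of a scalar multiplication.

Call a matrix $(a_{ij})_{i\in I,j\in J}$ over $R$ {\em bounded\/} if the number of non-zero entries in a row has a finite bound and the entries form an equicontinuous family of endomorphisms of $G$.

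\begin{lemma}\label{maps}
\begin{itemize}
\item[(i)] $M_I$ is a Hausdorff topological group on which every $r\in R$ acts continuously.
\item[(ii)] Every $R$-linear map $W_I\to M_J$ is continuous.
\item[(iii)] For a bounded matrix $(a_{ij})$, the $R$-linear map $M_I\to M_J$ given by $\delta_{i,s}\mapsto\sum_ja_{ij}\delta_{j,s}$ is continuous.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The group $G[I]$ contains all finitely supported functions, $R$ acts faithfully on $G$, and $\langle rw,g\rangle=r\langle w,g\rangle$.

For a linear map $\Lambda$ and $g\in G[J]$ we have $\langle\Lambda w,g\rangle=\langle w,g'\rangle$, where the value of $g'$ at a basis vector $\delta$ is $\langle\Lambda\delta,g\rangle$. In (ii) every $g'\in G^I$ is admissible. In (iii), boundedness gives $g'\in G[I]$.
\end{proof}

For an infinite cardinal $\kappa$, let $E_\kappa$ be the space $(\kappa\times S)\cup\{\infty\}$ in which the points of $\kappa\times S$ are isolated and the sets $(\kappa\times F)\cup\{\infty\}$, $F\in\mathscr F$, form a base at $\infty$. For the trivial frame this is $D_\kappa$.

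\begin{proposition}\label{pair}
The spaces $M_\kappa$ and $M_\kappa\oplus E_\kappa$ are $G$-equivalent. If they are $H$-equivalent for an Abelian group $H$, then $H[\kappa]$ is a direct factor of $C_p(M_\kappa,H)$.
\end{proposition}
\begin{proof}
Let $K$ be an Abelian topological group. Splitting $\kappa$ into two halves gives $K[\kappa]\cong K[\kappa]^2$. Each set $\kappa\times\{s\}$ is clopen and discrete in $E_\kappa$, so $K^\kappa$ is a direct factor of $K[\kappa]$. Hence $C_p(E_\kappa,K)\cong K\times K[\kappa]\cong K[\kappa]$. This gives the second assertion.

In $M_\kappa$ the vectors $\delta_{\alpha,s}$ tend to $0$ along $\mathscr F$, uniformly in $\alpha$. So $f\mapsto(f(\delta_{\alpha,s})-f(0))_{\alpha,s}$ is a continuous homomorphism $C_p(M_\kappa,G)\to G[\kappa]$. It has the continuous right inverse $g\mapsto\langle\,\cdot\,,g\rangle$. Denoting its kernel by $N$, we obtain
$$
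C_p(M_\kappa,G)\cong N\times G[\kappa]\cong N\times G[\kappa]\times G[\kappa]\cong C_p(M_\kappa\oplus E_\kappa,G).\qedhere
$$
\end{proof}

The next lemma says that a continuous function on $W_I$ distinguishes only boundedly many types of basis vectors. The use of the operation $x-y+z$ in its proof is familiar from estimates for the cellularity of topological groups; see \cite[Chapter 5]{AT}.

\begin{lemma}\label{factor}
Let $\lambda\ge|G|+|R|$ be infinite, $\mu=\beth_3(\lambda)$, and let $K$ be a space of size and character at most $\lambda$. For every continuous map $f:W_I\to K$ there is $p:I\to\mu$ such that $p_*c=p_*c'$ implies $f(c)=f(c')$.
\end{lemma}
\begin{proof}
Let $c\in W_I$. By continuity at $c$, there is a set $\Gamma\subseteq G^I$ of size at most $\lambda$ such that $f(c')=f(c)$ whenever $\langle c'-c,g\rangle=0$ for all $g\in\Gamma$. Define $q_c:I\to G^\Gamma$ by $q_c(i)=(g(i))_{g\in\Gamma}$, and let $N(c)$ be the kernel of $(q_c)_*$. Then $q_c$ takes at most $2^\lambda$ values, $N(c)$ has index at most $2^\lambda$, and $f$ is constant on $c+N(c)$. Label the cosets of each $N(c)$ by distinct elements of $2^\lambda$.

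Suppose that no $p$ as in the statement exists. By recursion on $\eta<\beth_2(\lambda)^+$ choose $c_\eta,c'_\eta\in W_I$ with
$$
f(c_\eta)\ne f(c'_\eta)\quad\text{and}\quad c_\eta-c'_\eta\in N(c_\xi)\ \text{ for all }\xi<\eta.
$$
This is possible because the diagonal product of the maps $q_{c_\xi}$, $\xi<\eta$, takes at most $\mu$ values.

Colour a pair $\xi<\eta$ by $f(c_\xi)$, $f(c_\eta)$ and the labels of the cosets $c_\eta+N(c_\xi)$ and $c_\xi+N(c'_\eta)$. There are at most $2^\lambda$ colours, so there is a homogeneous triple $\xi<\zeta<\eta$. For this triple,
$$
f(c_\xi)=f(c_\eta),\qquad c_\eta-c_\zeta\in N(c_\xi),\qquad c_\xi-c_\zeta\in N(c'_\eta).
$$
The point $c_\xi-c_\zeta+c'_\eta$ therefore lies both in $c_\xi+N(c_\xi)$ and in $c'_\eta+N(c'_\eta)$. Hence $f(c'_\eta)=f(c_\xi)=f(c_\eta)$, a contradiction.
\end{proof}

\section{From direct factors to endomorphisms}\label{s:linear}

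Fix a frame and an Abelian topological group $H$. Choose an infinite cardinal $\lambda\ge|G|+|R|+|S|+2^{|\Ht|}$, and put
\begin{equation}\label{cardinals}
\mu=\beth_3(\lambda),\qquad\kappa=(2^\mu)^+.
\end{equation}
Both $\Ht$ and the power $\Ht^{\Ht}$ have size and character at most $\lambda$.

{\em Up to and including Proposition \ref{epsilon}, we assume that $H[\kappa]$ is a direct factor of $C_p(M_\kappa,H)$.} Fix continuous homomorphisms
$$
\iota:H[\kappa]\to C_p(M_\kappa,H),\qquad\pi:C_p(M_\kappa,H)\to H[\kappa]
$$
with $\pi\iota=\id$. Let $\pi_\alpha:C_p(M_\kappa,H)\to\Ht$ be the $\alpha$th coordinate of $\pi$.

Suppose that $I,A\subseteq\kappa$, that $B$ is a set disjoint from $\kappa$, and that $j_\alpha:B\to\kappa\setminus A$, $\alpha\in I$, are injections with pairwise disjoint ranges. For $c\in W_I$ define a linear map $\Lambda_c:M_{A\cup B}\to M_\kappa$ by
$$
\Lambda_c\delta_{a,s}=\delta_{a,s}\quad(a\in A),\qquad
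\Lambda_c\delta_{b,s}=\sum_{\alpha\in I}c_\alpha\delta_{j_\alpha(b),s}\quad(b\in B).
$$
Each $\Lambda_c$ is continuous by Lemma \ref{maps}(iii). For fixed $w$, the map $c\mapsto\Lambda_cw$ is continuous by Lemma \ref{maps}(i) and (ii).

\begin{lemma}\label{normal}
One can choose $I$, $A$, $B$ and $j_\alpha$ as above, with $|I|=\kappa$, and a continuous homomorphism $\bar\pi:C_p(M_{A\cup B},H)\to\Ht$ so that
\begin{equation}\label{pibar}
\pi_\alpha(f)=\bar\pi(f\circ\Lambda_{\delta_\alpha})\quad\text{for all }\alpha\in I\text{ and }f\in C_p(M_\kappa,H).
\end{equation}
\end{lemma}
\begin{proof}
For each neighbourhood $V$ of $0$ in $\Ht$ there is a finite subset of $M_\kappa$ such that $\pi_\alpha(f)\in V$ whenever $f$ vanishes on it. Hence there is $Z_\alpha\subseteq\kappa$ of size at most $\lambda$ such that $\pi_\alpha(f)$ depends only on the restriction of $f$ to the submodule $M_{Z_\alpha}$.

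By the $\Delta$-system lemma, there are $I\subseteq\kappa$ of size $\kappa$ and $A\subseteq\kappa$ such that $Z_\alpha\cap Z_\beta=A$ for distinct $\alpha,\beta\in I$. We may assume that the sets $Z_\alpha\setminus A$, $\alpha\in I$, all have the same size. Fix bijections $j_\alpha:B\to Z_\alpha\setminus A$.

Let $Q_\alpha:M_\kappa\to M_{A\cup B}$ be the linear map that inverts $\Lambda_{\delta_\alpha}$ on $M_{Z_\alpha}$ and annihilates the remaining basis vectors. It is continuous by Lemma \ref{maps}(iii). Put $\bar\pi_\alpha(u)=\pi_\alpha(u\circ Q_\alpha)$. Since $\Lambda_{\delta_\alpha}Q_\alpha$ is the identity on $M_{Z_\alpha}$, we have $\pi_\alpha(f)=\bar\pi_\alpha(f\circ\Lambda_{\delta_\alpha})$.

As $|M_{A\cup B}|\le\lambda$, there are at most $\beth_2(\lambda)<\kappa$ maps from $C_p(M_{A\cup B},H)$ to $\Ht$. So we can shrink $I$, keeping its size, to make $\bar\pi_\alpha$ independent of $\alpha$.
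\end{proof}

For $h\in H[I]$ and $c\in W_I$ define
$$
\Theta(h)(c)=\bar\pi(\iota(h)\circ\Lambda_c).
$$
This expression is continuous in $c$, and it is additive and continuous in $h$. By \eqref{pibar}, $\Theta(h)(\delta_\alpha)=\pi_\alpha\iota(h)=h_\alpha$. Thus $\Theta:H[I]\to C_p(W_I,\Ht)$ is a continuous homomorphism that extends functions from the basis to all of $W_I$. So far nothing is known about the algebraic dependence of $\Theta(h)(c)$ on $c$.

\begin{lemma}\label{linear}
There are a set $J\subseteq I$ of size $\mu^+$ and an additive map $\eps:R\to\End(\Ht)$ with $\eps(1)=\id$ such that
\begin{equation}\label{formula}
\Theta(h)(c)=\sum_{\alpha\in J}\eps(c_\alpha)h_\alpha
\quad\text{whenever }h\in H[J],\ c\in W_J\text{ and }\sum_\alpha c_\alpha=1.
\end{equation}
\end{lemma}
\begin{proof}
For $x\in\Ht$, let $x1_\alpha\in H[I]$ equal $x$ at $\alpha$ and $0$ elsewhere. Define $F_\alpha(c)\in\End(\Ht)$ by $F_\alpha(c)x=\Theta(x1_\alpha)(c)$. The map $F_\alpha:W_I\to\Ht^{\Ht}$ is continuous. By Lemma \ref{factor}, there is $p_\alpha:I\to\mu$ such that $F_\alpha(c)$ depends only on $(p_\alpha)_*c$.

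Colour a pair $\alpha<\beta$ from $I$ by $(p_\alpha(\beta),p_\beta(\alpha))$, and take a homogeneous set $J_0$ of order type $\mu^+$. For $\alpha\in J_0$, the map $p_\alpha$ is constant on the part of $J_0$ below $\alpha$, and also on the part above $\alpha$. Write $c_{<\alpha}=\sum_{\beta<\alpha}c_\beta$ and $c_{>\alpha}=\sum_{\beta>\alpha}c_\beta$. It follows that for each $\alpha\in J_0$ other than $\min J_0$ there is a map $e_\alpha:R^3\to\End(\Ht)$ with
$$
F_\alpha(c)=e_\alpha(c_{<\alpha},c_\alpha,c_{>\alpha})\quad\text{for all }c\in W_{J_0}.
$$
There are at most $2^\lambda$ such maps. Choose $J\subseteq J_0$ of order type $\mu^+$ on which $e_\alpha$ equals a fixed map $e$.

Let $a,b\in R$. Take $\beta<\gamma$ in $J$ with infinitely many $\alpha\in J$ between them. Along a sequence of distinct such $\alpha$, the elements $x1_\alpha$ tend to $0$, while $\Theta(x1_\alpha)(a\delta_\beta+b\delta_\gamma)=e(a,0,b)x$. Hence $e(a,0,b)=0$. Every $h\in H[J]$ is the limit of its restrictions to finite sets, so
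\begin{equation}\label{ordered}
\Theta(h)(c)=\sum_{\alpha\in J}e(c_{<\alpha},c_\alpha,c_{>\alpha})h_\alpha
\quad\text{for }h\in H[J],\ c\in W_J,
\end{equation}
and only the terms with $c_\alpha\neq0$ contribute.

It remains to remove the dependence on the order. Enumerate $J$ increasingly as $\{\alpha_\xi:\xi<\mu^+\}$, and fix $x\in\Ht$. Let $h\in H[J]$ equal $x$ at $\alpha_\xi$ for even $\xi$, and $0$ for odd $\xi$. Apply Lemma \ref{factor} to $\Theta(h)$ to obtain $p:I\to\mu$. The pair $(p(\alpha_\xi),p(\alpha_{\xi+1}))$ is the same for two different even ordinals $\xi$. This gives $\beta<\gamma<\beta'<\gamma'$ in $J$ with
$$
p(\beta)=p(\beta'),\quad p(\gamma)=p(\gamma'),\quad h_\beta=h_{\beta'}=x,\quad h_\gamma=h_{\gamma'}=0.
$$
The vectors $a\delta_\gamma+r\delta_{\beta'}+b\delta_{\gamma'}$ and $r\delta_{\beta'}+(a+b)\delta_{\gamma'}$ have the same image under $p_*$. By \eqref{ordered}, $e(a,r,b)x=e(0,r,a+b)x$. This holds for every $x$. So if we put $\eps(r)=e(0,r,1-r)$, then \eqref{ordered} yields \eqref{formula}.

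With $b=1-r-r'$, the vectors $r\delta_\beta+r'\delta_{\beta'}+b\delta_{\gamma'}$ and $(r+r')\delta_{\beta'}+b\delta_{\gamma'}$ also have the same image under $p_*$. Hence $\eps(r)x+\eps(r')x=\eps(r+r')x$. Finally, $\eps(1)=\id$ because $\Theta(h)(\delta_\alpha)=h_\alpha$.
\end{proof}

\begin{proposition}\label{epsilon}
The map $\eps$ has the following properties.
\begin{itemize}
\item[(i)] For every set $I'$ and every $h\in H[I']$, the homomorphism $W_{I'}\to\Ht$ given by $c\mapsto\sum_i\eps(c_i)h_i$ is continuous.
\item[(ii)] If $\{r_s:s\in S\}\subseteq R$ is equicontinuous on $G$ and $x\in\Ht$, then $(\eps(r_s)x)(s)$ tends to $0$ along $\mathscr F$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $\beta\in J$.

(i) Since $|J|>|\Ht|$, there is a family $h'\in\Ht^J$ with $h'_\beta=0$ whose range is that of $h$ together with $0$. Then $h'\in H[J]$, and $h=h'\circ q$ for some $q:I'\to J$. By \eqref{formula},
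$$
\sum_i\eps(c_i)h_i=\Theta(h')\Bigl(q_*c+\bigl(1-\sum_ic_i\bigr)\delta_\beta\Bigr).
$$
The right-hand side is continuous in $c$ by Lemma \ref{maps}(ii).

(ii) Choose distinct elements $\alpha(s)\in J\setminus\{\beta\}$, $s\in S$. Let $h\in H[J]$ equal $x$ at each $\alpha(s)$ and $0$ elsewhere. Define a linear map $\Lambda:M_\kappa\to M_\kappa$ by
$$
\Lambda\delta_{j_{\alpha(s)}(b),t}=r_s\,\delta_{j_{\alpha(s)}(b),t}+(1-r_s)\,\delta_{j_\beta(b),t}\qquad(b\in B,\ s,t\in S),
$$
leaving the other basis vectors fixed. Its matrix is bounded, so $f=\iota(h)\circ\Lambda$ is continuous. We have $\Lambda\Lambda_{\delta_{\alpha(s)}}=\Lambda_{c(s)}$, where $c(s)=r_s\delta_{\alpha(s)}+(1-r_s)\delta_\beta$. By \eqref{pibar} and \eqref{formula},
$$
\pi_{\alpha(s)}(f)=\Theta(h)(c(s))=\eps(r_s)x.
$$
Since $\pi(f)\in H[\kappa]$, the values $\pi_{\alpha(s)}(f)(s)$ tend to $0$ along $\mathscr F$.
\end{proof}

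\begin{theorem}\label{necessary}
Let $G$ be a non-trivial Abelian topological group, $R$ a subring of $\End(G)$, and $H$ a topological group. Assume that $G$-equivalence implies $H$-equivalence. Then $H$ is Abelian, and there is an additive map $\eps:R\to\End(H)$ with $\eps(1)=\id$ such that
$$
L:W_H\to H,\qquad L(c)=\sum_{x\in H}\eps(c_x)x,
$$
is a continuous surjective homomorphism. If $\mathrm{ind}\,G=0$, it suffices to assume the implication within the class of spaces with $\mathrm{ind}=0$.
\end{theorem}
\begin{proof}
The group $H$ is Abelian by Proposition \ref{abelian}. Apply Propositions \ref{pair} and \ref{epsilon}(i) to the trivial frame, with $\kappa$ as in \eqref{cardinals}. The map $L$ is onto because $L(\delta_x)=x$. The last assertion holds because $W_\kappa$ embeds into a power of $G$.
\end{proof}

\section{$\R$-equivalence, $\T$-equivalence and $\Q^*$-equivalence}\label{s:main}

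\begin{theorem}\label{main}
For a basic group $G$ and a topological group $H$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$-equivalence implies $H$-equivalence;
\item[(ii)] $H$ is topologically isomorphic to an $\End(G)$-submodule of a power of $G$.
\end{itemize}
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) is Proposition \ref{sufficient}. Assume (i), and take $\eps$ and $L$ from Theorem \ref{necessary} with $R=\End(G)$.

{\sl Case 1\/}. {\it $G=R^*$.} If $R\subseteq\Q$ and $1/m\in R$, then $\eps(1/m)$ is a continuous inverse of multiplication by $m$ on $H$. If $R=\Z(n)$, then $nH=0$. In either case $H$ is an $R$-module on which each scalar acts continuously.

The group $W_H$ embeds into a power of the compact group $G$, so its continuous image $H$ is precompact. Hence the characters of $H$ generate its topology. Each character $\chi$ gives a continuous $R$-linear map $H\to G$, sending $x$ to $r\mapsto\chi(rx)$. Evaluation at $r=1$ recovers $\chi$. The diagonal product of these maps is therefore the required embedding.

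{\sl Case 2\/}. {\it $G=\R$.} Since $m\,\eps(1/m)=\id$, the group $H$ is uniquely divisible. Consequently,
\begin{equation}\label{unique}
\text{two continuous homomorphisms $\R\to H$ that agree at $1$ coincide.}
\end{equation}
The map $t\mapsto\eps(t)x=L(t\delta_x)$ is continuous. Applying \eqref{unique} to $t\mapsto\eps(t)\eps(t')x$ and $t\mapsto\eps(tt')x$, we see that $\eps$ is multiplicative. So $tx=\eps(t)x$ makes $H$ a real vector space with separately continuous scalar multiplication.

We claim that for each neighbourhood $V$ of $0$ there is a neighbourhood $U$ of $0$ with $[0,1]U\subseteq V$. Suppose that this fails for some $V$. Let $S$ be the set of pairs $s=(U,m)$, where $U$ is a neighbourhood of $0$ and $m<\omega$. Let $\mathscr F$ be generated by the sets $\{(U',m'):U'\subseteq U,\ m'\ge m\}$. For $s=(U,m)$ choose $x(s)\in U$ and $r_s\in[0,1]$ with $r_sx(s)\notin V$. Then $x\in\Ht$.

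By (i) and Proposition \ref{pair}, Section \ref{s:linear} applies to this frame and gives a map $\widetilde\eps:\R\to\End(\Ht)$. The homomorphism $t\mapsto\widetilde\eps(t)x$ is continuous by Proposition \ref{epsilon}(i). So $(\widetilde\eps(t)x)(s)=tx(s)$ by \eqref{unique}. Now Proposition \ref{epsilon}(ii) says that $r_sx(s)$ tends to $0$ along $\mathscr F$. This contradiction proves the claim.

The claim and separate continuity show that $H$ is a topological vector space. Every neighbourhood of $0$ in $W_H$ contains a linear subspace of finite codimension, and $L$ is linear, continuous and onto. So the same is true in $H$.

Given a neighbourhood $V$ of $0$ in $H$, choose a closed neighbourhood $U$ with $U+U\subseteq V$, and a closed subspace $N\subseteq U$ of finite codimension. The Hausdorff topological vector space $H/N$ is isomorphic to some $\R^d$. The image of $U$ is a neighbourhood of $0$ in it, with preimage $U+N\subseteq V$. Thus the continuous linear functionals generate the topology of $H$, which is (ii).
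\end{proof}

The description of submodules obtained in this proof gives the following

\begin{corollary}\label{explicit}
Let $H$ be a topological group.
\begin{itemize}
\item[(i)] $l$-equivalence implies $H$-equivalence if and only if $H$ is the additive group of a real locally convex space with its weak topology.
\item[(ii)] $\T$-equivalence implies $H$-equivalence if and only if $H$ is precompact and Abelian.
\item[(iii)] $\Q^*$-equivalence implies $H$-equivalence if and only if $H$ is precompact and Abelian, and multiplication by each positive integer is a topological automorphism of $H$.
\item[(iv)] $\Z(n)$-equivalence implies $H$-equivalence if and only if $H$ is precompact and Abelian, and $nH=0$.
\end{itemize}
\end{corollary}

Item (ii) shows that the sufficient condition of \cite[Corollary 10.5]{SS} is also necessary.

\begin{corollary}\label{answers}
All three parts of Question \ref{questions} have negative answers.
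\end{corollary}
\begin{proof}
For the first two parts, apply Corollary \ref{explicit}(ii) to $H=\R$ and Corollary \ref{explicit}(iii) to $H=\T$. A positive answer to the third part would give, by Theorem \ref{necessary}, an additive map $\eps:\Z_p\to\End(\T)=\Z$ with $\eps(1)=1$. This is impossible, since $1$ is divisible in $\Z_p$ by every prime other than $p$.
\end{proof}

\begin{example}\label{bohr}
{\em Let $X$ be the free Abelian group of rank $\kappa=\beth_6(\omega)^+$ with its Bohr topology. Then $X$ and $X\oplus D_\kappa$ are $\T$-equivalent but not $l$-equivalent.} Indeed, $X=W_\kappa$ for $G=\T$, and $\kappa$ is the cardinal \eqref{cardinals} for $H=\R$ and $\lambda=\beth_2(\omega)$. If the two spaces were $l$-equivalent, then Proposition \ref{epsilon}(i) would make $\R$ a continuous homomorphic image of a precompact group.
\end{example}

\section{Connected Lie groups and $G$-equivalence}\label{s:lie}

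A finite-dimensional Lie algebra is a direct sum $\mathfrak a\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_n$ of ideals, where $\mathfrak a$ is Abelian and each $\mathfrak g_i$ is non-Abelian and indecomposable. The following theorem is of Banach--Stone type. The last step of its proof is the usual hull--kernel argument.

\begin{theorem}\label{nonabelian}
Let $G$ be a non-Abelian connected Lie group whose Lie algebra $\mathfrak g$ is decomposed as above. If $X$ and $Y$ are $G$-equivalent, then $X\times D_n$ and $Y\times D_n$ are homeomorphic.
\end{theorem}
\begin{proof}
Since $G$ is pathwise connected, $C_p(X,G)$ is dense in the complete group $G^X$. So a topological isomorphism $C_p(X,G)\to C_p(Y,G)$ extends to a topological isomorphism $\Phi:G^X\to G^Y$. The one-parameter subgroups of $G^X$ are the maps $t\mapsto\exp tu$ with $u\in\mathfrak g^X$. Hence the equation $\Phi(\exp tu)=\exp t\varphi(u)$ defines a bijection $\varphi:\mathfrak g^X\to\mathfrak g^Y$. The Trotter and commutator formulas hold coordinatewise, so $\varphi$ is an isomorphism of Lie algebras.

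Identify $D_n$ with $\{1,\dots,n\}$. For $z=(x,i)\in X\times D_n$, let $\mathfrak g_z$ be the copy of $\mathfrak g_i$ in the $x$th coordinate of $\mathfrak g^X$, and let $\mathrm{pr}_z$ be the projection onto it. We use the same notation for $Y$, and we write $\mathfrak z$ for the centre of either algebra.

{\sl Claim\/}. {\it For $z\in X\times D_n$ and $z'\in Y\times D_n$, either $\varphi(\mathfrak g_z)$ commutes with $\mathfrak g_{z'}$ or $\varphi(\mathfrak g_z)\subseteq\mathfrak g_{z'}+\mathfrak z$.}

The idempotent $P=\varphi^{-1}\mathrm{pr}_{z'}\varphi$ satisfies $P[u,v]=[Pu,v]=[u,Pv]$, so it preserves $\mathfrak z$. Let $Q$ be the restriction of $\mathrm{pr}_zP$ to $\mathfrak g_z$. For $u\in\mathfrak g_z$, the element $Pu$ commutes with all the other factors, whence $Pu-Qu\in\mathfrak z$. Therefore $Q$ induces an idempotent on $\mathfrak g_z/(\mathfrak g_z\cap\mathfrak z)$.

For large $m$, the Fitting decomposition $\mathfrak g_z=\ker Q^m\oplus\mathrm{im}\,Q^m$ is a decomposition into ideals. So $Q$ is nilpotent or invertible, and the induced idempotent is $0$ or $1$. In the first case $[u,Pv]=[Pu,v]=0$ for all $u\in\mathfrak g_z$ and all $v$. In the second case $u-Pu\in\mathfrak z$ for all $u\in\mathfrak g_z$. This proves the claim.

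Since $\varphi(\mathfrak g_z)$ is not central, the second alternative holds for some $z'$. By symmetry, $\varphi^{-1}(\mathfrak g_{z'})\subseteq\mathfrak g_{z''}+\mathfrak z$ for some $z''$, and $z''=z$ because $\mathfrak g_z$ is not Abelian. We obtain a bijection $\sigma:X\times D_n\to Y\times D_n$ with $\varphi(\mathfrak g_z+\mathfrak z)=\mathfrak g_{\sigma(z)}+\mathfrak z$.

For $z=(x,i)$ put
$$
N_z=\{f\in C_p(X,G):\mathrm{Ad}\,f(x)\text{ is the identity on }\mathfrak g_i\}.
$$
As $G$ is connected, $N_z$ consists of the elements of $C_p(X,G)$ that commute with $\exp(\mathfrak g_z+\mathfrak z)$. Thus $\Phi(N_z)=N_{\sigma(z)}$. To see that $\sigma$ is a homeomorphism, it now suffices to prove that, for $Z\subseteq X\times D_n$,
$$
z\in\overline Z\quad\text{if and only if}\quad\bigcap_{w\in Z}N_w\subseteq N_z.
$$
The ``only if'' part follows from the continuity of the functions. Suppose that $z=(x,i)\notin\overline Z$. Choose $v\in\mathfrak g_i$ such that $\mathrm{Ad}(\exp v)$ is not the identity on $\mathfrak g_i$. Choose a continuous function $\psi:X\to\R$ with $\psi(x)=1$ and $\psi(x')=0$ whenever $(x',i)\in Z$. Then $\exp(\psi v)$ belongs to $N_w$ for all $w\in Z$, but not to $N_z$.
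\end{proof}

\begin{corollary}
If $n=1$, then $G$-equivalent spaces are homeomorphic, so $G$-equivalence implies $H$-equivalence for every $H$. This applies to all connected simple Lie groups, to $U(m)$ with $m\ge2$, and to the Heisenberg group.
\end{corollary}

\begin{theorem}\label{lie}
Let $G$ be a connected Lie group and $H$ a locally compact group. Then $G$-equivalence implies $H^n$-equivalence for some integer $n\ge1$ if and only if one of the following conditions holds:
\begin{itemize}
\item[(i)] $G$ is not Abelian;
\item[(ii)] $G\cong\R^a\times\T^b$ and $H\cong\R^d\times K$ with $K$ compact Abelian, where $d=0$ if $a=0$, and $K$ is trivial if $b=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{nonabelian} covers non-Abelian groups, so let $G=\R^a\times\T^b$.

By \cite[Theorem 3.2(ii)]{SS}, $G$-equivalence implies both $\R^a$-equivalence and $\T^b$-equivalence. If (ii) holds, then Proposition \ref{sufficient} shows that $n=\max(a,1)\max(b,1)$ works.

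Conversely, let $G$-equivalence imply $H^n$-equivalence. Then $(\R\times\T)$-equivalence implies $H^n$-equivalence too. Apply Theorem \ref{necessary} to the group $\R\times\T$ and the ring $\R\times\Z$. It shows that $H^n$, and hence $H$, is Abelian and is a continuous homomorphic image of the product of a connected group and a precompact group. So the quotient of $H$ by its identity component is compact. The structure theorem for compactly generated locally compact Abelian groups gives $H\cong\R^d\times K$ with $K$ compact.

If $a=0$, then $\T$-equivalence implies $H^n$-equivalence, and $d=0$ by Corollary \ref{explicit}(ii). If $b=0$, then $K$ is trivial by Corollary \ref{explicit}(i).
\end{proof}

\begin{corollary}
Identify two connected Lie groups when the equivalence defined by each implies the equivalence defined by a finite power of the other. There are exactly five classes, represented by $\{0\}$, $\R$, $\T$, $\R\times\T$ and $SO(3)$.
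\end{corollary}

\section{When does $\mathscr G$-equivalence imply $H$-equivalence?}\label{s:classes}

For a class $\mathscr G$ of Abelian topological groups, let $\overline{\mathscr G}$ consist of the groups that embed into products of members of $\mathscr G$. The free object $F_{\mathscr G}(X)\in\overline{\mathscr G}$ is universal for continuous maps from $X$ to members of $\overline{\mathscr G}$. Spaces $X$ and $Y$ are {\em $\mathscr G$-equivalent\/} if $F_{\mathscr G}(X)\cong F_{\mathscr G}(Y)$. This relation follows from $A$-equivalence, and it implies $H$-equivalence for each $H\in\overline{\mathscr G}$ \cite[Theorem 9.9 and Corollary 9.11]{SS}. Here is a converse.

\begin{theorem}\label{classes}
Let $\mathscr G$ be a set of Abelian topological groups, not all trivial, such that $\overline{\mathscr G}$ is closed under continuous homomorphic images. Then $\mathscr G$-equivalence implies $H$-equivalence if and only if $H\in\overline{\mathscr G}$.
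\end{theorem}
\begin{proof}
Assume that the implication holds. Then $H$ is Abelian by Proposition \ref{abelian}. Let $G=\prod\mathscr G$, let $R$ be the image of $\Z$ in $\End(G)$, and take $\kappa$ as in \eqref{cardinals} for the trivial frame. Then $W_\kappa=F_{\mathscr G}(D_\kappa)$.

The inclusion of the basis induces a homomorphism $F_{\mathscr G}(D_\kappa)\to F_{\mathscr G}(W_\kappa)$. The extension of the identity map of $W_\kappa$ is a left inverse for it. So $F_{\mathscr G}(D_\kappa)$, which is topologically isomorphic to its square, is a direct factor of $F_{\mathscr G}(W_\kappa)$. Hence
$$
F_{\mathscr G}(W_\kappa)\cong F_{\mathscr G}(W_\kappa)\times F_{\mathscr G}(D_\kappa)\cong F_{\mathscr G}(W_\kappa\oplus D_\kappa).
$$
It follows that $W_\kappa$ and $W_\kappa\oplus D_\kappa$ are $H$-equivalent. By Propositions \ref{pair} and \ref{epsilon}(i), $H$ is a continuous homomorphic image of $W_H\in\overline{\mathscr G}$.
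\end{proof}

For an infinite cardinal $\tau$, let $\mathscr A_\tau$ be the class of Abelian topological groups that are covered by fewer than $\tau$ translates of each neighbourhood of $0$. These classes are considered in \cite[Corollary 10.9]{SS}. They are closed under subgroups, products and continuous homomorphic images. Moreover, $\mathscr A_\tau=\overline{\mathscr G}$ for a set $\mathscr G$ of representatives of its metrizable members, which have size at most $\tau^\omega$. A discrete Abelian group of size $\tau$ belongs to $\mathscr A_{\tau'}$ exactly when $\tau<\tau'$. Theorem \ref{classes} thus yields the following

\begin{corollary}
$\mathscr A_\tau$-equivalence implies $H$-equivalence if and only if $H\in\mathscr A_\tau$. In particular, these equivalences are pairwise distinct, and all of them are strictly weaker than $A$-equivalence.
\end{corollary}

\section{$\T$-equivalence of $k$-spaces}\label{s:k}

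The spaces in Example \ref{bohr} cannot be replaced by $k$-spaces. The reason is that the Bohr topology of $A(Y)$ has no new compact sets. This is known (see Galindo and Hern\'andez \cite{GH}), and we include a short derivation in the following proof.

\begin{theorem}
Two $k$-spaces are $\T$-equivalent if and only if they are $A$-equivalent.
\end{theorem}
\begin{proof}
Only the ``only if'' part needs proof. Let $X$ and $Y$ be $\T$-equivalent $k$-spaces. By \cite[Corollary 10.4]{SS}, their free precompact Abelian groups are topologically isomorphic. In other words, there is an isomorphism $\varphi:A(X)\to A(Y)$ that is a homeomorphism for the Bohr topologies. By symmetry, it suffices to prove that $\varphi|_X:X\to A(Y)$ is continuous.

Uspenskij \cite{Us} proved that $A(Y)$ embeds, as a topological group, into a power of a Banach space $\ell^1(\Gamma)$. So it is enough to show that $u\varphi$ is continuous on $C$ for every compact set $C\subseteq X$ and every continuous homomorphism $u:A(Y)\to\ell^1(\Gamma)$.

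For each bounded linear functional $\xi$, the map $\xi u\varphi|_C$ is continuous for the Bohr topology of $\R$. By Glicksberg's theorem \cite{Gl}, a Bohr compact subset of $\R$ is compact, and so the two topologies agree on it. Hence $u\varphi|_C$ is weakly continuous. Weakly compact subsets of $\ell^1(\Gamma)$ are norm compact, by the theorems of Schur and Eberlein--\v{S}mulian. Therefore $u\varphi|_C$ is continuous.
\end{proof}

Combining this with Proposition \ref{abelian}, we get

\begin{corollary}
Within the class of $k$-spaces, and also within the class of compact spaces, $\T$-equivalence implies $H$-equivalence if and only if $H$ is Abelian. In particular, $\T$-equivalent $k$-spaces are $l$-equivalent.
\end{corollary}

\section{Open questions}\label{s:open}

Theorem \ref{lie} does not determine the admissible exponents $n$. Our test spaces absorb finite multiplicities, so a different method is needed for this.

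\begin{question}
For which positive integers $m$ and $n$ does $\R^m$-equivalence imply $\R^n$-equivalence? What is the answer for $\T$?
\end{question}

The counterexamples of Section \ref{s:main} exist in ZFC, but they are large.

\begin{question}
Are $\T$-equivalent countable spaces $l$-equivalent?
\end{question}

The one-dimensional connected locally compact groups not covered by Theorem \ref{main} are the duals of those non-zero subgroups of $\Q$ that are not isomorphic to subrings.

\begin{question}
Does Theorem \ref{main} hold for these groups? Does it hold for $\R\times\T$?
\end{question}

\end{document}
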